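\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{a4}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\Sym}{\mathrm{Sym}\,}

\begin{document}
\title{The price of the twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Twisted gauge transformations close for any gauge group. We find all their
invariants, which turn out to be those of an ordinary gauge theory with an
explicit infinite tower of matter fields. We also prove that in $d\ge 4$
dimensions a twisted invariant deformation of Yang-Mills theory, with
arbitrary $\theta$-dependent corrections, is consistent at the order
$\theta^2$ only if its vector fields contain an enveloping algebra. For
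semisimple groups this gives the exact minimal number of vector fields.
\end{abstract}

Star-gauge transformations on the Moyal space are compatible with very few
gauge groups \cite{nogo}. One way around this is to keep the commutative
transformations of the fields and to twist the Leibniz rule. The idea goes
back to Oeckl \cite{Oeckl}. Vassilevich \cite{V06} and Aschieri et al.\
\cite{ADMSW} showed that every gauge group then closes, and constructed
invariant actions.

Two problems were recorded in \cite{V06}. The first is that the invariants
were not classified. The second is that ${\rm tr}(F\star F)$ with a Lie
algebra valued potential in general gives inconsistent field equations, which
is cured by adding vector fields from an enveloping algebra \cite{ADMSW}.
Alvarez-Gaum\'e et al.\ \cite{AMV} and Giller et al.\ \cite{GGKM} argued that
consistency always rests on an ordinary star-gauge symmetry. The analysis of
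\cite{GGKM} concerns the standard action, and the recent Noether construction
\cite{BP} starts from one particular current. In \cite{V07} a two-parameter
family of twisted invariant actions was found, and it was left open whether
new invariants can make the additional fields unnecessary.

In this Letter we solve both problems. First we find all twisted invariant
Lagrangians and actions for an arbitrary gauge algebra, see (I) below. Then
we show that no series of them, even with coefficients depending on $\theta$,
avoids the enveloping algebra, see (II) and (III). The second result cannot be
read off from the form of the star-product vertices. Indeed, if $\theta$ is
allowed in the coefficients, any local action is a series of star-polynomials.
This includes commutative Yang-Mills theory and the Seiberg-Witten expanded
theories \cite{SW,JMSSW}, which are consistent for every group. The
obstruction is produced by the twisted gauge invariance itself.

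We use the conventions of \cite{V06},
\begin{equation}
X\star Y=\mu\circ e^{\mathcal P}(X\otimes Y),\qquad
\mathcal P=\frac i2\theta^{\mu\nu}\partial_\mu\otimes\partial_\nu ,\qquad
\theta\ne0,
\end{equation}
where $\mu$ is the pointwise product on $\mathbb R^d$. Let $\g$ be a
finite-dimensional Lie algebra, $[\tau_K,\tau_L]=c^N_{KL}\tau_N$. The
elementary fields $\Phi=(A^N_\mu,\varphi^a)$ transform as
\begin{equation}
\delta_\sigma A_\mu=-\partial_\mu\sigma+[\sigma,A_\mu],\qquad
\delta_\sigma\varphi^a=\sigma^N\tau^a_{Nb}\varphi^b .\label{gt}
\end{equation}
We call the components of $\partial_I\Phi$, with $I$ a multi-index, letters,
and their star-products words. A star-polynomial is a finite linear
combination of words with constant coefficients.

Different words are linearly independent as functionals of the fields. To see
this, evaluate a combination of words of length $n$ on a sum of $n$ plane
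waves. The multilinear part is
\[
\sum_{\pi\in S_n}v(\pi1,\dots,\pi n)\,
\exp\Big(-\frac i2\sum_{j<l}k_{\pi j}\theta k_{\pi l}\Big),
\]
where the polynomial $v$ encodes the coefficients. The $n!$ quadratic forms in
the exponents are distinct, so the exponentials are independent over the
polynomials. Thus the star-polynomials form the free associative algebra
$\mathcal T$ on the letters.

The twisted coproduct $e^{-\mathcal P}\Delta_0e^{\mathcal P}$ gives a simple
rule \cite{V06,ADMSW,GGKM}: vary each letter according to (\ref{gt}), and
move $\sigma$ and its derivatives in front of all stars. Hence
\begin{equation}
\delta_\sigma X=\sum_I\partial_I\sigma^N\cdot\delta^I_NX ,\label{rule}
\end{equation}
where each $\delta_N^I$ is a derivation of $\mathcal T$ which maps a letter to
a combination of letters and constants. For empty $I$ we get the rigid
transformations $\delta_N$. We call $X$ covariant if (\ref{rule}) contains no
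derivatives of $\sigma$, and invariant if (\ref{rule}) vanishes. The action
$\int X$ is invariant if (\ref{rule}) is a total derivative, that is, if
\begin{equation}
\sum_I(-\partial)_I\,\delta^I_NX=0 .\label{invact}
\end{equation}

Let $\f_1$ be the span of the letters, and let
$\f_{n+1}=[\f_1,\f_n]_\star$. The commutators are taken between
\emph{components} of the fields, with all indices left free. Then
$\f=\bigoplus\f_n$ is a free Lie algebra with the universal enveloping algebra
$\mathcal T$. By the Poincar\'e-Birkhoff-Witt theorem (see \cite{Reut}, and
\cite{Kap} for commutator expansions of this kind) the symmetrisation
\begin{equation}
W(u_1\cdots u_k)=\frac1{k!}\sum_{\pi\in S_k}
u_{\pi1}\star\dots\star u_{\pi k},\qquad u_j\in\f ,\label{W}
\end{equation}
is a linear bijection from the commutative polynomial algebra $\Sym\f$ onto
$\mathcal T$.

Let $\xi$ be one of $\partial_\mu$, $\delta_N^I$. It maps $\f$ to
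$\f\oplus\CC$, and therefore also defines a derivation of $\Sym\f$. We have
$W(u^k)=u^{\star k}$ for all $u\in\f\oplus\CC$. Differentiating this identity
in the direction $\xi u$ gives $W\xi(u^k)=\xi W(u^k)$. The powers $u^k$ span
$\Sym\f$, so
\begin{equation}
W\partial_\mu=\partial_\mu W,\qquad W\delta_\sigma=\delta_\sigma W .
\label{inter}
\end{equation}

It remains to recognise $\Sym\f$ as a field theory. The generators from $\f_1$
are the usual commuting variables $\partial_IA$ and $\partial_I\varphi$. To
describe the others, identify the span of the words of length $n$ with the
tensor-valued polynomials in $p_1,\dots,p_n$, where $p_j$ is the derivative
acting on the $j$th letter. The total derivative is multiplication by
$P=\sum p_j$, and
\begin{equation}
\CC[p_1,\dots,p_n]=\CC[P]\otimes\CC[p_j-p_l].\label{split}
\end{equation}
Permutations of the letters respect this factorisation and fix $P$. The space
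$\f_n$ is the image of a linear combination of permutations, namely of the map
which turns a word into a nested commutator. Consequently
\begin{equation}
\f_n=\CC[P]\otimes\m_n ,\label{free}
\end{equation}
where $\m_n$ is the image under this map of the polynomials in the differences
$p_j-p_l$.

The inhomogeneous term $-\partial_\mu\sigma$ of (\ref{gt}) drops out of all
commutators, since in (\ref{rule}) the parameter is treated as a number.
Inside $\f_n$, $n\ge2$, the potential therefore transforms as an adjoint
\emph{matter} field. For $m\in\m_n$, $n\ge2$, define $\psi_m\in\Sym\f$ as
follows. Replace each letter $\partial_I\Phi$ in $m$ by the symmetrised
covariant derivative $D_{(I)}\Phi$, where $D=\partial+A$ and $\Phi$ is treated
as a matter field. Then take the factors of $A$ and its derivatives which come
from $D$ outside the commutators, as commuting variables. Covariance of
$D_{(I)}\Phi$ gives
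\begin{equation}
\delta_\sigma\psi_m=\sigma^N\psi_{\delta_Nm}.\label{psi}
\end{equation}
The $\psi_m$ with given $n$ and a given number of derivatives form a finite
multiplet. The first of them are mapped by $W$ to
\[
[A^M_\mu,A^N_\nu]_\star,\qquad [A^N_\mu,\varphi^a]_\star,\qquad
[\varphi^a,\varphi^b]_\star ,
\]
and an example with one derivative is
\[
[\partial_\rho A^N_\mu,\varphi^a]_\star-[A^N_\mu,\partial_\rho\varphi^a]_\star
+\frac12\Big\{A^K_\rho,\;c^N_{KL}[A^L_\mu,\varphi^a]_\star
-\tau^a_{Kb}[A^N_\mu,\varphi^b]_\star\Big\}_\star .
\]

Let $m$ run over homogeneous bases of the $\m_n$. By (\ref{free}) the
$\partial_Im$ form a basis of $\f_n$. The difference
$\partial_I\psi_m-\partial_Im$ is a combination of elements of $\f_n$ with
fewer derivatives, whose coefficients are polynomials in $A$ and its
derivatives. This change of variables is triangular, and hence invertible.
Thus $\Sym\f$ is freely generated by $A$, $\varphi$, $\psi$ and their
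derivatives. By (\ref{psi}) it is the algebra of local polynomials of an
ordinary gauge theory with the matter fields $\varphi$ and $\psi$.

In such a theory one can take as independent variables the symmetrised
derivatives $\partial_{(\mu_1}\cdots\partial_{\mu_{k-1}}A_{\mu_k)}$ together
with the independent components of
\begin{equation}
D_{(\mu_1}\cdots D_{\mu_{k-1}}F_{\mu_k)\nu},\qquad D_{(I)}\varphi,\qquad
D_{(I)}\psi ,\label{tens}
\end{equation}
see \cite[Sec.~8]{BBH}. Suppose that a polynomial involves variables of the
first kind, and let $k$ be the highest order which occurs. The coefficient of
$\partial^k\sigma$ in its variation is minus its derivative with respect to
these highest variables, so it is not covariant.

To treat actions, split a commutative Lagrangian into parts $l_r$ of degree
$r$ in the matter fields $\chi=(\varphi,\psi)$. If the action is invariant, so
is each $\int l_r$. For $r\ge1$, up to a total derivative,
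$l_r=r^{-1}\sum\chi\,\delta l_r/\delta\chi$. This expression is strictly
invariant, because $\delta l_r/\delta\chi$ transforms in the representation
dual to that of $\chi$. With (\ref{inter}) we arrive at the classification.

\medskip\noindent
(I) {\it A star-polynomial is twisted covariant if and only if it equals
$W(f)$, where $f$ is a polynomial in the variables (\ref{tens}). This $f$ is
unique. The star-polynomial is twisted invariant if and only if $f$ is
invariant under rigid transformations. The twisted invariant actions are
exactly $\int W(f+l_0)$, where $f$ is such an invariant and $l_0(A)$ is a
commutative pure gauge Lagrangian which is invariant up to a total derivative,
e.g.\ a Chern-Simons form.}
\medskip

The two field strengths of \cite{V07} are $W(F_{\mu\nu})$ and one projection
of $[A^M_\mu,A^N_\nu]_\star$, the lowest multiplet of the tower.

One can also count the invariants. Assign dimension one to $A$, $\varphi$ and
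$\partial$. As a graded $\g$-module, $\mathcal T$ is the tensor product of the
covariants with the polynomials in the symmetrised derivatives of $A$. Divide
the characters and integrate over the group. For a compact connected group
$G$, the number of linearly independent invariants of dimension $r$, with
Lorentz indices left free, is the coefficient of $z^r$ in
\begin{equation}
\int_Gdg\;
\frac{\prod_{k\ge1}\det(1-z^k{\rm Ad}\,g)^{\binom{d+k-1}{k}}}
{1-z(1-z)^{-d}\,\big(d\,{\rm tr\,Ad}\,g+{\rm tr}\,\tau(g)\big)} .
\end{equation}

Let us turn to the dynamics, in Minkowski space of dimension $d\ge4$. To allow
for additional vector fields, let $A_\mu$ take values in a compact Lie algebra
$\kk\supset\g$ with an invariant scalar product $\langle\,,\rangle$. The
parameter $\sigma$ stays in $\g$. We replace $\theta$ by $h\theta$, with $h$ a
formal parameter, and consider the actions
\begin{equation}
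S=\int d^dx\sum_{r\ge0}h^r\mathcal L^{(r)}=S_0+hS_1+h^2S_2+\dots,\qquad
\mathcal L^{(r)}\in\mathcal T .\label{S}
\end{equation}
In the last expression the star-products have been expanded as well. We make
three assumptions.
\begin{itemize}
\item[(a)] Each $\mathcal L^{(r)}$ satisfies the twisted $\g$-invariance
condition (\ref{invact}).
\item[(b)] The coefficients of $\mathcal L^{(0)}$ are invariant under proper
Lorentz transformations. The other $\mathcal L^{(r)}$ may contain $\theta$ and
any other constant tensors.
\item[(c)] $S_0$ is the Yang-Mills action of $\kk$, possibly with minimally
coupled scalars whose polynomial potential is stationary at $\varphi=0$.
\end{itemize}
The numbers of fields and derivatives in the $\mathcal L^{(r)}$ are not
restricted.

Let $E=\sum h^rE_r$ be the Euler-Lagrange expressions of $S$, and let
$\mathcal N(E_0)\equiv0$ be the Noether identity of $S_0$. Here
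$\mathcal N(E)$ is $D_\mu E^\mu$ plus the usual term linear in $\varphi$. As
in \cite{ADMSW,GGKM}, consistency means that the divergence of the field
equations gives no new constraint. We need this to the second order only,
\begin{equation}
\mathcal N(E)=h\,\mathcal R(E)+\mathcal O(h^3),\label{cons}
\end{equation}
where $\mathcal R=\mathcal R_0+h\mathcal R_1$ is some linear differential
operator with coefficients polynomial in the letters.\footnote{Condition
(\ref{cons}) is necessary if all formal power series solutions of $E_0=0$ are
to extend to solutions of $E=\mathcal O(h^3)$. Indeed, by the regularity of
the Yang-Mills equations \cite[Sec.~5]{BBH}, a local polynomial vanishing on
all solutions of $E_0=0$ has the form $\mathcal R_0(E_0)$. Apply this first to
$\mathcal N(E_1)$, and then to $\mathcal N(E_2)-\mathcal R_0(E_1)$.}
Put $C_r=\mathcal N(E_r)$, and denote linearisation at $\Phi_0$ by a prime.
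Evaluating (\ref{cons}) on $\Phi_0+h\Phi_1$, we find that at any solution
$\Phi_0$ of $E_0=0$
\begin{equation}
C_1=0,\qquad\mbox{and}\qquad
C_1'\Phi_1+C_2=0\quad\mbox{whenever}\quad E_0'\Phi_1+E_1=0 .\label{obs}
\end{equation}

Since (\ref{cons}) is a polynomial identity, we may use smooth complex fields
which depend on commuting parameters $\zeta_1,\dots,\zeta_n$ with
$\zeta_j^2=0$. We always take $\Phi_0=0$ at $\zeta=0$. Then a solution
$\Phi_1$ of the equation in (\ref{obs}) exists. Indeed, for any $\Phi_1$ the
error $E_0'\Phi_1+E_1$ is annihilated by $\mathcal N$, because of $C_1=0$ and
the linearised Noether identity. Its lowest term in $\zeta$ is therefore a
conserved source. Such a term can be removed by solving the free Maxwell and
Klein-Gordon equations, and the process ends after finitely many steps.

The main step is to remove all $\mathcal L^{(r)}$, $r\ge1$, from the problem.
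We do this by expanding around a large flat connection. Averaging over rigid
transformations changes the $\mathcal L^{(r)}$ by total derivatives, so we may
assume $\delta_N\mathcal L^{(r)}=0$. Fix a regular element $H$ of a Cartan
subalgebra of $[\g,\g]$, and a constant covector $b$ with
$\ell^\mu=\theta^{\mu\nu}b_\nu\ne0$. For $g=\exp(-\lambda(b\cdot x)H)$
consider the ordinary change of variables
\begin{equation}
A^g_\mu=gA_\mu g^{-1}+\lambda b_\mu H,\qquad\varphi^g=g\varphi,\qquad
S^\lambda[\Phi]=S[\Phi^g].
\end{equation}
It is a symmetry of $S_0$, and $\mathcal N$ is covariant. Hence $S^\lambda$
satisfies (\ref{obs}) for every $\lambda$.

Let $\xi=b_\mu H^N\delta^\mu_N$. From
$\partial_\mu\circ g=g\circ(\partial_\mu-\lambda b_\mu H)$ we get
$\partial_I\Phi^g=g\,e^{-\lambda\xi}(\partial_I\Phi)$. The same relation
allows us to move the factors $g$ out of the star-products, after which they
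cancel by rigid invariance. Therefore $S^\lambda$ is the integral of
$\sum h^re^{-\lambda\xi}\mathcal L^{(r)}$, with the exponent $h\mathcal P$ of
the twist replaced by
\begin{equation}
h\mathcal P+h\lambda\mathcal Q,\qquad
\mathcal Q=\frac i2\big(H\otimes\ell\cdot\partial-\ell\cdot\partial\otimes H
\big).\label{Q}
\end{equation}
There is no $\lambda^2$ term, since $b\theta b=0$. This is a special case of
the twist by a flat connection introduced in \cite{V07}, see also \cite{AMV}.

By (a), the operator $e^{-\lambda\xi}$ can be dropped. For a strictly
invariant Lagrangian this is clear, as $\xi\mathcal L^{(r)}=0$. In general,
the term of (\ref{invact}) linear in $P$ with respect to (\ref{split}) shows
that $\xi\mathcal L^{(r)}$ is a total derivative plus a constant. The same
then holds for all $\xi^k\mathcal L^{(r)}$, $k\ge1$, because $\xi$ commutes
with $H^N\delta_N$ and $[\xi,\partial_\mu]=b_\mu H^N\delta_N$.

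Thus $\lambda$ enters $S^\lambda$ only through the product $h\lambda$ in
(\ref{Q}). The coefficient of $h^r$ in $S^\lambda$ is a polynomial in
$\lambda$ of degree at most $r$, and its $\lambda^r$ term comes from
$\mathcal L^{(0)}$ alone. These leading coefficients $\hat S_r$ assemble into
\begin{equation}
\hat S=\sum_rt^r\hat S_r=\int d^dx\,\mathcal L^{(0)}
\quad\mbox{with the product}\quad\mu\circ e^{t\mathcal Q}.
\end{equation}
This is a dipole product \cite{BG}, with dipole lengths given by the gauge
charge $H$.

The action $\hat S$ also satisfies (\ref{obs}). The first condition for
$S^\lambda$ reads $C_1+\lambda\hat C_1=0$, whence $\hat C_1=0$. Next, let
$E_0'\hat\Phi_1+\hat E_1=0$, and choose $\Phi_1$ with $E_0'\Phi_1+E_1=0$. Then
$\Phi_1+\lambda\hat\Phi_1$ solves the first order equation of $S^\lambda$. The
coefficient of $\lambda^2$ in the second condition is
$\hat C_1'\hat\Phi_1+\hat C_2=0$, as required.

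Consider now plane waves $A_\mu=X_j\,e_{j\mu}\exp(ik_j\cdot x)$ with complex
momenta, where $X_j\in\kk_\CC$ and $[H,X_j]=iw_jX_j$. On two such waves
$\mathcal Q$ acts as $i\phi_{12}$, where
\begin{equation}
\phi_{12}=\frac12\,(w_2\,\ell\cdot k_1-w_1\,\ell\cdot k_2).
\end{equation}
The same holds for scalars. In each vertex the total momentum and the total
charge $w$ vanish. Hence the terms of $\hat S$ of degree at most two in the
fields are those of $S_0$. A cubic vertex has
$\phi_{12}=\phi_{23}=\phi_{31}$ and is of the form
\begin{equation}
v_+\cos t\phi_{12}+v_-\sin t\phi_{12}.
\end{equation}
Here $v_+$ is the vertex of $S_0$, and $v_-$ is a Lorentz invariant and
$\g$-invariant polynomial in the momenta.

We shall use (\ref{obs}) in the following form:
\begin{equation}
\hat E[\Phi]=\zeta_1\cdots\zeta_n\,j+\mathcal O(t^3)
\quad\Longrightarrow\quad\partial_\mu j^\mu=\mathcal O(t^3),\label{div}
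\end{equation}
for any $\Phi$ which is polynomial in $t$ and vanishes at $\zeta=0$. To prove
it, write $j=j_0+tj_1+t^2j_2$ and note that
$\mathcal N(\hat E)=\zeta_1\cdots\zeta_n\,\partial_\mu j^\mu
+\mathcal O(t^3)$. Adding $\zeta_1\cdots\zeta_nt^r\Psi$ to $\Phi$ changes
$j_r$ by the free operator applied to $\Psi$, and does not change
$\partial_\mu j^\mu$. The source $j_0$ is conserved by the Noether identity,
so it can be removed in this way. Then $j_1$ is conserved by the first
condition in (\ref{obs}), and can be removed too. Finally, $j_2$ is conserved
by the second condition.

From here we follow the classical route from current conservation to the
Jacobi identity \cite{Wein,BBvD}. We rescale $k_j\to\kappa k_j$,
$t\to t/\kappa$, which preserves the phases, and keep the leading terms as
$\kappa\to0$. All equations up to (\ref{T}) are understood modulo $t^3$.

For $d\ge4$ there is no invariant tensor of rank three. The three-vector
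vertex $v_-$ therefore starts with
\[
\sum_{\rm cycl}(e_1\cdot e_2)\;e_3\cdot\big(a_3(k_1-k_2)+a_3'k_3\big)
+\epsilon\Big(e_1,e_2,e_3,\sum_ja_j''k_j\Big).
\]
The coefficients are $\g$-invariant trilinear forms in $X_1,X_2,X_3$, and the
last term exists for $d=4$ only. Apply (\ref{div}) to two free waves with
amplitudes $\zeta_1,\zeta_2$ and with $k_j^2=e_j\cdot k_j=0$, $j=1,2$. It says
that the vertex vanishes for $e_3=k_3$. Unless all $w_j$ are zero, in which
case $v_-$ does not contribute to $\hat S$, this gives
\[
2a_3'(e_1\cdot e_2)(k_1\cdot k_2)+2(a_2-a_1)(e_1\cdot k_2)(e_2\cdot k_1)
+(a_1''-a_2'')\,\epsilon(e_1,e_2,k_1,k_2)=0 .
\]
Let $k_1\cdot k_2\ne0$. Taking $e_1=e_2$ orthogonal to $k_1$ and $k_2$ we get
$a_3'=0$. Taking $e_j=k_j$ we get $a_1=a_2$, and then $a_1''=a_2''$. The same
holds for the other legs. Hence all $a'_j$ vanish, all $a_j$ are equal, and
the $\epsilon$ term vanishes by momentum conservation. Up to a nonzero overall
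constant, the leading vertex is
$Y\,\langle[X_1,X_2]_t,X_3\rangle$, where
\begin{align}
Y&=\sum_{\rm cycl}(e_1\cdot e_2)\;e_3\cdot(k_1-k_2),\\
[X_1,X_2]_t&=[X_1,X_2]\cos t\phi_{12}+2i\,X_1\circ X_2\,\sin t\phi_{12},
\label{bra}
\end{align}
and $\langle X_1\circ X_2,X_3\rangle$ is a multiple of $a_3$. Both $Y$ and
$\phi_{12}$ are totally antisymmetric in the legs. By Bose symmetry, replacing
$a_3$ by its total symmetrisation does not change the vertex. We may thus take
$\circ$ to be a commutative $\g$-equivariant product on $\kk_\CC$.

Two free waves with $k_1\cdot k_2\ne0$ generate at the second order a vector
field proportional to $[X_1,X_2]_t\,y_{12}/(k_1+k_2)^2$, where
\[
y_{12}=(e_1\cdot e_2)(k_1-k_2)+2(e_1\cdot k_2)e_2-2(e_2\cdot k_1)e_1,\qquad
y_{12}\cdot(k_1+k_2)=0 .
\]
Take three free vector waves together with their second order corrections.
Pair the third order source with a fourth wave having
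$e_4=k_4=-k_1-k_2-k_3$. By (\ref{div}) the result is zero. In the vector
exchange terms the propagators cancel, since
$Y(y_{12},e_3,k_4)=-(k_1+k_2)^2\,y_{12}\cdot e_3$.

The quartic vertex gives a polynomial linear in $e_4$. So does the exchange of
a scalar with nonzero mass in the limit $\kappa\to0$. The exchange of a
massless scalar disappears in this limit. Indeed, a vertex $\varphi AA$
without derivatives is proportional to the product of the two polarisations,
and is excluded by (\ref{div}) for one scalar and one vector wave. A vertex
with one derivative does not exist, so this exchange is
$\mathcal O(\kappa^2)$. We are left with
\begin{equation}
\sum_{{\rm cycl}(123)}\langle[X_1,X_2]_t,[X_3,X_4]_t\rangle\;y_{12}\cdot e_3
=k_4\cdot(\mbox{polynomial}).\label{four}
\end{equation}
Both sides are polynomial. By continuity, (\ref{four}) holds for all nonzero
null $k_1,k_2,k_3$ with transverse polarisations.

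Choose a null vector $k_2$ with $\ell\cdot k_2=-2$. Since $d\ge4$, it lies in
a totally null complex two-plane. Choose $k_1\ne0$ in this plane with
$\ell\cdot k_1=0$, and put $k_3=-k_1-k_2$. Then $k_4=0$, and all three
kinematical factors in (\ref{four}) are equal to $Y$. For $e_3=k_1$ and
$e_1\cdot k_2=e_2\cdot k_1=1$ we have $Y=2$. Therefore
\[
[X_1,[X_4,X_2]_t]_t-[X_4,[X_1,X_2]_t]_t=[[X_1,X_4]_t,X_2]_t .
\]
Here $\phi_{14}=0$, while in each of the other brackets $\phi$ equals the
charge of the first argument. Let $J_XZ=X\circ Z$, and let $X,X'$ have charges
$w,w'$. The last equation says that
\begin{equation}
[T_X,T_{X'}]=T_{[X,X']},\qquad T_X=\cos(tw)\,\ad_X+2i\sin(tw)\,J_X .\label{T}
\end{equation}
Its $t^2$ term is
\[
-\frac12(w^2+w'^2)\,\ad_{[X,X']}-4ww'[J_X,J_{X'}]
=-\frac12(w+w')^2\,\ad_{[X,X']} .
\]
For $ww'\ne0$ we obtain an identity between operators on $\kk_\CC$,
\begin{equation}
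[J_X,J_{X'}]=\frac14\,\ad_{[X,X']} .\label{JJ}
\end{equation}
It has the form of the relation between the Jordan and Lie products in
quantum mechanics \cite{GP}.

Let us show that (\ref{JJ}) holds for all $X,X'$ in $\s=[\g,\g]_\CC$. By
equivariance, the tensors $\sum X\otimes X'$ for which it holds form an
$\s$-submodule of $\s\otimes\s$, stable under the flip. Since $H$ is regular,
this submodule contains $X_\alpha\otimes X_\beta$ for all root vectors. Acting
with $X_{-\alpha}$ we find that it contains $H_\alpha\otimes X_\beta$ for
$\beta\ne\alpha$. As $H_{-\alpha}=-H_\alpha$, this is true for all $\beta$.
Acting with $X_{-\beta}$ we obtain $H_\alpha\otimes H_\beta$ as well.

For $X\in\s$ put $L_X=J_X+\frac12\ad_X$ and $R_X=J_X-\frac12\ad_X$. Equation
(\ref{JJ}), the equivariance $[\ad_X,J_{X'}]=J_{[X,X']}$ and the commutativity
of $\circ$ give
\begin{gather}
[L_X,L_{X'}]=L_{[X,X']},\qquad[R_X,R_{X'}]=-R_{[X,X']},\qquad
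[L_X,R_{X'}]=0,\label{bim}\\
L_XX'=R_{X'}X,\qquad L_X-R_X=\ad_X .\label{bim2}
\end{gather}
Adjoin to $\kk_\CC$ a vector $\mathbf 1$, and set
$L_X\mathbf 1=R_X\mathbf 1=X$. By (\ref{bim2}) the relations (\ref{bim}) hold
on $\mathbf 1$ too. Thus $\kk_\CC\oplus\CC\mathbf 1$ is a bimodule over the
universal enveloping algebra $U(\s)$, and
$u\mapsto u\cdot\mathbf 1=\mathbf 1\cdot u$ is a map of bimodules.

The kernel of this map is a two-sided ideal of finite codimension, contained
in $\s\,U(\s)$. By Weyl's theorem on complete reducibility the quotient
algebra is semisimple. It is therefore $\CC\oplus\bigoplus_i\End V_i$, with
pairwise inequivalent nontrivial irreducible representations $V_i$ of $\s$.
The part $\bigoplus_i\End V_i$ is the image of $\s\,U(\s)$, which is mapped
into $\kk_\CC$. We have proved the following.

\medskip\noindent
(II) {\it Let an action (\ref{S}) satisfy (a)--(c) and be consistent at the
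order $\theta^2$. Then $\s$ has a faithful representation
$V_1\oplus\dots\oplus V_q$, with inequivalent nontrivial irreducible $V_i$,
and there is an injective linear map
\begin{equation}
\End V_1\oplus\dots\oplus\End V_q\longrightarrow\kk_\CC\label{emb}
\end{equation}
which is the identity on $\s$ and commutes with the adjoint action of $\s$.}
\medskip

Suppose that there are no additional vector fields, $\kk=\g$. By Schur's lemma
$sl(V_i)$ contains no $\s$-invariant vector, so (\ref{emb}) maps it into
$[\s,\g_\CC]=\s$. Hence $\s=\bigoplus sl(V_i)$. The $q$ unit matrices are
mapped to independent central elements of $\g_\CC$, one for each simple
factor. This means that $\g$ is a direct sum of algebras $u(n)$, $n\ge1$.

Suppose instead that $\g$ is semisimple, and let $\nu_a$ be the least
dimension of a nontrivial complex representation of its $a$th simple factor.
The dimension of $V_i$ is at least the product of the $\nu_a$ over the factors
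which act on it nontrivially. Since $\nu_a\ge2$, faithfulness gives
$\dim\kk\ge\sum\nu_a^2$.

Both restrictions are sharp. For $\kk=\bigoplus u(\nu_a)$, with any
$\nu_a\ge1$, the standard action $\sum_a\int{\rm tr}(F_a\star F_a)$ is twisted
invariant under every subalgebra of $\kk$ \cite{V06}. It satisfies
(\ref{cons}) because of the identity
$\partial_\mu E^\mu+[A_\mu,E^\mu]_\star=0$ \cite{ADMSW}. Thus we have

\medskip\noindent
(III) {\it Within the class (a)--(c), a consistent twisted gauge theory with a
$\g$-valued potential exists if and only if
$\g\cong u(n_1)\oplus\dots\oplus u(n_k)$. For semisimple $\g$ the least number
of vector fields in a consistent theory is exactly $\sum_a\nu_a^2$.}
\medskip

For example, $SU(n)$ needs $n^2$ vector fields, $SO(10)$ needs $100$, $E_6$
needs $729$, and $E_8$ needs $61504$. By (II), the group
$SU(3)\times SU(2)\times U(1)$ needs at least $13$. The order $\theta^2$ cannot
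be lowered, since $\int W\langle F_{\mu\nu},F^{\mu\nu}\rangle$ is twisted
invariant and has no term linear in $\theta$, for any compact $\g$.

To sum up, twisted gauge invariance is ordinary gauge invariance in a theory
where the iterated star-commutators are counted as independent matter fields.
There are therefore many more invariants than were known. None of them reduces
the number of vector fields below that of the smallest construction of
\cite{ADMSW}. In particular, no choice of the two parameters of \cite{V07}
gives consistent equations for a simple gauge group. Local field redefinitions
$\Phi\to\Phi+\mathcal O(h)$ preserve (\ref{cons}). Hence no such redefinition
brings the Seiberg-Witten expanded $SU(n)$ action, or the commutative one, to
a twisted invariant form obeying (a) and (b).

The classification (I) holds in any dimension and for any Lie algebra.
Statements (II) and (III) concern classical field equations in $d\ge4$, with
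all vector fields being gauge fields at $\theta=0$. Lower dimensions and
non-linear realisations of the gauge group remain to be studied. The relations
(\ref{inter}) only require that the symmetry act affinely on the letters, so
the same method should be useful for twisted diffeomorphisms.

\end{document}
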